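\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\MS}{\mathbf{Mat}_{\bullet}}
\newcommand{\Set}{\mathcal{S}et_{\bullet}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title{Proto-exact categories of matroids via pointed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Eppolito, Jun and Szczesny that pointed matroids and strong maps form a finitary proto-exact category. We view restriction and contraction as the inverse and direct image of the family of flats along a map of pointed sets. The required biCartesian squares then lift from pointed sets by one base change identity, which is the universal property of a pushout tested on a two-element set.
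\end{abstract}

\maketitle

\section{Introduction}

In this note we show that the proto-exact structure on the category of pointed matroids is inherited, for formal reasons, from pointed sets. We begin with the setting and the existing proofs.

\subsection{Hall algebras and K-theory without additivity}

Dyckerhoff and Kapranov \cite{DK} introduced \emph{proto-exact categories} in order to work with short exact sequences in categories that need not be additive. Such a category comes with classes $\MM$ and $\EE$ of admissible monomorphisms and epimorphisms. It has a Waldhausen construction, and hence K-groups. If it is \emph{finitary}, it also has a Hall algebra. The basic non-additive example is the category $\Set$ of finite pointed sets.

\subsection{Matroids as a proto-exact category}

Let $\MS$ be the category of pointed matroids and strong maps. Eppolito, Jun and Szczesny \cite{EJS} defined its K-theory and related its Hall algebra to the matroid-minor Hopf algebra. Both constructions rest on their main theorem, which we reprove.

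\begin{thma}[\cite{EJS}; proved in \S\ref{sec:proof}]
Let $\MM$ and $\EE$ be the classes of matroid restrictions and matroid contractions, taken up to isomorphism. Then $(\MS,\MM,\EE)$ is a finitary proto-exact category.
\end{thma}

There are two proofs in \cite{EJS}. The first uses six lemmas on strong maps and minors, and then transports the universal properties of a standard square of minors along isomorphisms, separately for each completion axiom. The second relies on the description of matroids as embedded Boolean modules in \cite{CGM}. Eppolito and Jun \cite{EJ} carried the argument of \cite{EJS} over to infinite matroids, and Jun, Sistko and Wright \cite{JSW} proved an analogue for matroids over perfect idylls.

The most economical proof we know of, and the closest to ours, is due to Mozgovoy \cite{Mo}. He reformulates the axioms in terms of kernel--cokernel pairs, introduces \emph{parabelian} categories, and proves that they are proto-exact. He then finds the kernels and cokernels of pointed closure spaces, checks the two parabelian axioms for them \cite[Theorem 2.14]{Mo}, and passes to the subcategory of matroids. He also shows that the parabelian property lifts along exact functors that reflect isomorphisms \cite[\S1.3]{Mo}. That result does not apply to the forgetful functor $\MS\to\Set$, since a bijective strong map need not be invertible.

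\subsection{Lifting from pointed sets}

We show that the structure lifts along this functor all the same. A pointed map $f$ has an inverse image $f^*$ and a direct image $f_*$ on families of subsets. Restriction is the first operation and contraction is the second. For every pushout square of pointed sets, labelled as in \eqref{square} below, we prove
\[
 j_*\,i^*=(i')^*\,j'_* .
\]
Closure of $\MM$ and $\EE$ under composition is then the functoriality of $f^*$ and $f_*$. The two completion axioms are proved together, by reading this identity in its two directions. We need no theory of kernels and cokernels, no second system of axioms, no computation with closure operators, and no identity between iterated minors. The only result taken from matroid theory is that restrictions and contractions are matroids, which the statement of Theorem A already presupposes.

The tools themselves are classical. The operations $f^*$ and $f_*$ give the initial and final structures of categorical topology, where they are the usual way to lift limits and colimits \cite{AHS}. The displayed identity is a Beck--Chevalley condition in the sense of \cite{BR}. The case of pointed sets is from \cite{DK}, and we deduce Property (3) from Properties (4) and (5) as in \cite{EJS}. Our contribution is to observe that Theorem A reduces to this identity, and that the identity holds automatically.

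\subsection{Outline of this note}

Section \ref{sec:proto} contains the axioms and the case of pointed sets. Section \ref{sec:matroids} fixes notation for matroids. Theorem A is proved in Section \ref{sec:proof}.

\section{Proto-exact categories}\label{sec:proto}

Consider a category with two classes of morphisms $\MM$ and $\EE$. We call a commutative square
\begin{equation}\label{square}
\begin{tikzcd}
A \ar[r,"i"] \ar[d,"j"'] & B \ar[d,"j'"] \\
A' \ar[r,"i'"'] & B'
\end{tikzcd}
\end{equation}
\emph{admissible} if $i,i'\in\MM$ and $j,j'\in\EE$. We call it \emph{biCartesian} if it is both Cartesian (a pullback) and co-Cartesian (a pushout).

\begin{mydef}[\cite{DK}]
The category is \emph{proto-exact} if it has the following properties.
\begin{enumerate}
\item There is a zero object $0$. All maps $0\to A$ lie in $\MM$, and all maps $A\to0$ lie in $\EE$.
\item Each of $\MM$ and $\EE$ contains the isomorphisms and is closed under composition.
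\item An admissible square is Cartesian if and only if it is co-Cartesian.
\item Any $i'\in\MM$ and $j'\in\EE$ with a common target belong to an admissible biCartesian square \eqref{square}.
\item Any $i\in\MM$ and $j\in\EE$ with a common source belong to an admissible biCartesian square \eqref{square}.
\end{enumerate}
An \emph{extension} $A\to B\to C$ is an admissible biCartesian square with $A'=0$ and $B'=C$. We write $\Ext(C,A)$ for the set of extensions, modulo isomorphisms of the middle term that commute with the maps from $A$ and to $C$. The category is \emph{finitary} if all the sets $\Hom(A,B)$ and $\Ext(C,A)$ are finite.
\end{mydef}

\subsection{Pointed sets}

We write $\ast$ for every base point. A pointed map is a \emph{collapse} if each element of its target other than $\ast$ has exactly one preimage. A composite of collapses is a collapse.

Let $E$ be a pointed set. For $\ast\in S\subseteq E$, let $i_S\colon S\to E$ be the inclusion. For $\ast\notin T\subseteq E$, let $c_T\colon E\to E\setminus T$ send $T$ to $\ast$ and fix all other elements. The pointed injections are exactly the maps $i_S\,u$, and the collapses are exactly the maps $u\,c_T$, where $u$ is a pointed bijection.

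The next lemma is part of \cite[Example 2.4.4]{DK}. We include its proof.

\begin{lem}\label{lem:sets}
For $T\subseteq S\subseteq E$ with $\ast\in S\setminus T$, the square
\begin{equation}\label{setsquare}
\begin{tikzcd}
S \ar[r,hook] \ar[d,"c_T"'] & E \ar[d,"c_T"] \\
S\setminus T \ar[r,hook] & E\setminus T
\end{tikzcd}
\end{equation}
is biCartesian in $\Set$. Up to renaming elements, an injection and a collapse with a common source, or with a common target, belong to such a square.
\end{lem}

\begin{proof}
The square is Cartesian because $S$ is the preimage of $S\setminus T$ in $E$. It is co-Cartesian because a pointed map on $E$ factors through the surjection $c_T$ if and only if it sends $T$ to $\ast$, that is, if and only if its restriction to $S$ factors through $c_T$.

After renaming, a pair with a common source is $S\setminus T\leftarrow S\hookrightarrow E$. A pair with a common target is $S'\hookrightarrow E\setminus T\leftarrow E$, and we take $S=S'\cup T$.
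\end{proof}

\section{Matroids and strong maps}\label{sec:matroids}

A \emph{matroid} $M$ is a finite set $E_M$ with a closure operator $\sigma$ such that $y\in\sigma(S\cup\{x\})\setminus\sigma(S)$ implies $x\in\sigma(S\cup\{y\})$. The closed sets are called \emph{flats}. They include $E_M$, and the set $\F(M)$ of all flats determines $M$. A \emph{pointed matroid} has a base point $\ast\in E_M$ that lies in every flat. From now on all matroids are pointed.

\begin{mydef}
A \emph{strong map} $M\to N$ is a pointed map $E_M\to E_N$ under which the preimage of every flat is a flat. Matroids and strong maps form the category $\MS$.
\end{mydef}

Thus an isomorphism is a pointed bijection that matches flats with flats.

Let $\ast\in S\subseteq E_M$ and $\ast\notin T\subseteq E_M$. The \emph{restriction} $M|S$ and the \emph{contraction} $M/T$ are the matroids on $S$ and on $E_M\setminus T$ with flats
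\begin{equation}\label{minors}
\F(M|S)=\{F\cap S \mid F\in\F(M)\},\qquad
\F(M/T)=\{F\setminus T\mid T\subseteq F\in\F(M)\};
\end{equation}
see \cite[Chapter 3]{Ox}. By these formulas, $i_S\colon M|S\to M$ and $c_T\colon M\to M/T$ are strong maps.

\begin{mydef}[\cite{EJS}]
The class $\MM$ consists of the composites $N\xrightarrow{\sim}M|S\xrightarrow{i_S}M$. The class $\EE$ consists of the composites $M\xrightarrow{c_T}M/T\xrightarrow{\sim}N$.
\end{mydef}

\section{$\MS$ as a proto-exact category}\label{sec:proof}

By a \emph{family} on a pointed set we mean a set of subsets, each containing $\ast$. Given a pointed map $f\colon E\to E'$ and families $\F$ on $E$ and $\G$ on $E'$, define families
\[
f^*\G=\{f^{-1}G\mid G\in\G\},\qquad f_*\F=\{G\subseteq E'\mid f^{-1}G\in\F\}.
\]
Directly from the definitions,
\begin{equation}\label{functorial}
(gf)^*=f^*g^*,\qquad (gf)_*=g_*f_*,
\end{equation}
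and for a pointed map $f\colon E_M\to E_N$,
\begin{equation}\label{strong}
f\text{ is strong}\iff f^*\F(N)\subseteq\F(M)\iff\F(N)\subseteq f_*\F(M).
\end{equation}

We need two lemmas. The first restates the definitions of $\MM$ and $\EE$ in this notation.

\begin{lem}\label{lem:dictionary}
Let $M$ and $N$ be matroids.
\begin{enumerate}
\item[(a)] A pointed map $i\colon E_N\to E_M$ lies in $\MM$ if and only if it is injective and $\F(N)=i^*\F(M)$.
\item[(b)] A pointed map $j\colon E_M\to E_N$ lies in $\EE$ if and only if it is a collapse and $\F(N)=j_*\F(M)$.
\end{enumerate}
Moreover, for any pointed injection $i\colon E\to E_M$ or collapse $j\colon E_M\to E$, the family $i^*\F(M)$ or $j_*\F(M)$ is the set of flats of a matroid on $E$.
\end{lem}

\begin{proof}
We have $i_S^{-1}F=F\cap S$, and $c_T^{-1}G=G\cup T$ whenever $\ast\in G$. So \eqref{minors} says that $\F(M|S)=i_S^*\F(M)$ and $\F(M/T)=(c_T)_*\F(M)$. Write an injection as $i=i_S\,u$, or a collapse as $j=u\,c_T$, with $u$ bijective. By \eqref{functorial}, the family $i^*\F(M)$ or $j_*\F(M)$ consists of the flats of $M|S$ or $M/T$, relabelled by $u$. It equals $\F(N)$ exactly when $u$ is an isomorphism.
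\end{proof}

\begin{lem}[Base change]\label{lem:basechange}
If \eqref{square} is a co-Cartesian square of pointed sets, then
\[
j_*\,i^*\F=(i')^*\,j'_*\F
\]
for every family $\F$ on $B$.
\end{lem}

\begin{proof}
Identify a subset containing $\ast$ with the pointed map to $\{\ast,1\}$ that sends exactly this subset to $\ast$. Taking preimages then becomes precomposition. For subsets $G\subseteq A'$ and $F\subseteq B$ containing $\ast$, the universal property of the pushout therefore reads
\[
j^{-1}G=i^{-1}F\iff G=(i')^{-1}H\text{ and }F=(j')^{-1}H\text{ for some }H\subseteq B'.
\]
The left side holds for some $F\in\F$ exactly when $G\in j_*i^*\F$. The right side holds for some $F\in\F$ exactly when $G\in(i')^*j'_*\F$.
\end{proof}

We now check the axioms.

\begin{pro}[Properties 1 and 2]\label{pro:12}
Properties \textup{(1)} and \textup{(2)} hold in $\MS$.
\end{pro}

\begin{proof}
Let $0$ be the matroid on $\{\ast\}$. The unique pointed maps $0\to M$ and $M\to0$ are, up to isomorphism, the restriction to $\{\ast\}$ and the contraction of $E_M\setminus\{\ast\}$. This gives (1). Isomorphisms satisfy both criteria of Lemma \ref{lem:dictionary}, and each criterion is stable under composition by \eqref{functorial}. This gives (2).
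\end{proof}

\begin{pro}[Properties 4 and 5]\label{pro:45}
Properties \textup{(4)} and \textup{(5)} hold in $\MS$.
\end{pro}

\begin{proof}
In either case, use Lemma \ref{lem:sets} to complete the two given maps to a biCartesian square \eqref{square} of pointed sets, with $i,i'$ injections and $j,j'$ collapses. Three corners are already matroids. By Lemma \ref{lem:dictionary}, we can make the fourth a matroid by setting
\[
\F(A)=i^*\F(B)\ \text{ in case (4)},\qquad \F(B')=j'_*\F(B)\ \text{ in case (5)}.
\]
In both cases we now have $i\in\MM$ and $j'\in\EE$, so Lemma \ref{lem:basechange} gives
\[
j_*\F(A)=j_*i^*\F(B)=(i')^*j'_*\F(B)=(i')^*\F(B').
\]
By Lemma \ref{lem:dictionary}, $j\in\EE$ means that $\F(A')$ is the first of these families, and $i'\in\MM$ means that it is the last. One of the two conditions was assumed, so both hold and the square is admissible.

The square is biCartesian on ground sets, so it remains to see that the induced pointed maps are strong. A cone of strong maps with vertex $X$ induces $\gamma\colon E_X\to E_A$ with $i\gamma$ strong. A cocone of strong maps with vertex $X$ induces $\delta\colon E_{B'}\to E_X$ with $\delta j'$ strong. By \eqref{functorial} and \eqref{strong},
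\[
\gamma^*\F(A)=(i\gamma)^*\F(B)\subseteq\F(X),\qquad
\delta_*\F(B')=(\delta j')_*\F(B)\supseteq\F(X).
\]
Hence $\gamma$ and $\delta$ are strong.
\end{proof}

\begin{pro}[Property 3]\label{pro:3}
Property \textup{(3)} holds in $\MS$.
\end{pro}

\begin{proof}
By uniqueness of pullbacks, a Cartesian admissible square is isomorphic to the biCartesian square that (4) attaches to $i'$ and $j'$. By uniqueness of pushouts, a co-Cartesian one is isomorphic to the biCartesian square that (5) attaches to $i$ and $j$.
\end{proof}

\begin{pro}[Finiteness]\label{pro:finitary}
The category $\MS$ is finitary.
\end{pro}

\begin{proof}
Ground sets are finite, so each $\Hom(A,B)$ is finite. An extension $A\to B\to C$ is isomorphic to the square constructed in Proposition \ref{pro:45} from $A\to B$ and $A\to0$. On ground sets this is \eqref{setsquare} with $S\setminus T=\{\ast\}$, so $|E_B|=|E_A|+|E_C|-1$. After relabelling $B$, every class in $\Ext(C,A)$ is therefore represented on one fixed finite set. That set carries finitely many matroids, and it admits finitely many maps from $E_A$ and to $E_C$.
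\end{proof}

Theorem A follows from Propositions \ref{pro:12}--\ref{pro:finitary}.

\begin{rmk}
\leavevmode
\begin{enumerate}
\item For the square \eqref{setsquare}, Lemma \ref{lem:basechange} is the familiar rule $(M|S)/T=(M/T)|(S\setminus T)$. This rule is an input to the proofs in \cite{EJS} and \cite{EJ}. Here it follows from the pushout property of sets.
\item Every matroid we constructed is a relabelled restriction or contraction of a given one. The proof therefore applies to any nonempty class of matroids closed under isomorphisms and pointed minors, which recovers the corresponding theorem of \cite{EJS}.
\item Finiteness of ground sets was used only in Proposition \ref{pro:finitary}. The formulas \eqref{minors} remain valid for infinite matroids \cite[Lemma 3.3]{EJ}, and they also take pointed closure spaces to pointed closure spaces. So the same argument shows that both of these categories are proto-exact, as was first proved in \cite[Theorem 3.9]{EJ} and \cite{Mo} respectively.
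\end{enumerate}
\end{rmk}

\end{document}
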